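\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\trunc}[1]{\left\|#1\right\|}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cof}{\mathbb{F}}
\newcommand{\Bool}{\mathbf{2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Efib}{\widetilde{\mathcal{E}}}
\newcommand{\Enull}{\widetilde{\mathcal{E}}_{\mathcal{S}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\ext}{\mathsf{ext}}
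\newcommand{\const}{\mathsf{const}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\isnull}{\mathsf{isNull}}
\newcommand{\isequiv}{\mathsf{isEquiv}}
\newcommand{\id}{\mathrm{id}}

\title{On Church's Thesis and Univalence without Nullification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Swan and Uemura that
  Church's thesis and Markov's principle are consistent with univalent
  type theory, including propositional truncation.

  The model again consists of null types in cubical assemblies, but we
  construct no reflection onto them. The one type former that needs a
  new construction is propositional truncation, and we define it
  directly as a type of well-founded trees.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the recursive school of constructive mathematics, every function
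from \(\N\) to \(\N\) is given by an algorithm. Taken as an axiom,
this is Church's thesis. It is usually accompanied by Markov's
principle, which says that a search terminates if it cannot fail to
terminate. For arithmetic and many stronger theories, Kleene's
realizability \cite{kleene} shows that the two axioms can be added
without contradiction; see \cite{tvd,vanoosten}.

In type theory one has to decide how to read ``there is an
algorithm.'' A dependent sum would choose an index for each function,
which contradicts function extensionality and hence univalence. The
reading appropriate to homotopy type theory \cite{hottbook} truncates
the sum:
\[
  \prod_{f : \N \to \N}\trunc{\sum_{e : \N}\prod_{x : \N}\sum_{z : \N}
    T(e, x, z) \times (U(z) = f(x))}.
\]

Swan and Uemura \cite{su} proved that this axiom, together with
Markov's principle, is consistent with univalence. The axiom fails in
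Uemura's cubical assemblies \cite{uemura}, so they pass to the types
that are null for a suitable family of propositions. Much of their
proof goes into reflecting an arbitrary type into the null types. They
make \(W\)-types with reductions \cite{swanw} strictly stable under
reindexing, and use them to build local fibrant replacements,
suspensions, truncations, and one more higher inductive type with a
delicate transport operator. They then apply the theory of
localisation and lex modalities of Rijke, Shulman and Spitters
\cite{rss}. Swan's later models \cite{swanneg,swanoracle} also use
reflective subuniverses of cubical assemblies, and the recent account
of inner models in \cite{chs} likewise obtains truncations of null
types by reflection.

We show that the reflection can be left out. Null types are closed
under every other type former, universes included, for elementary
reasons. So we only need the least null \emph{proposition} that
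receives a map from a given type. This is much easier to build than
the reflection. It has no path constructors, and its transport
operator does not have to satisfy any equation. We write it down as a
type of trees with three kinds of node (Theorem \ref{thm:trees}), and
this is the only inductive construction in the proof. We also replace
the family of propositions tailored to Church's thesis by one fixed
family, indexed by the nonempty sets of numbers. Both the nullity of
\(\N\) and Church's thesis can then be read off from realizers. From
the literature we use only the basic cubical assemblies model, with no
higher inductive types, and elementary facts about equivalences.

Several ingredients are due to others. The strategy of passing to null
types, and the reason why \(\N\) is null, come from \cite{su}. The
description of propositions and their truncations by an extension
operation is that of Cherubini, Coquand and Hutzler \cite[Section
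8.3]{cch}. Cutting a presheaf out of a set of raw trees is the method
of Coquand, Huber and M\"ortberg \cite{chm} and of Swan
\cite{swanw}. Our constructor \(\ask\) is the one by which Ahman and
Bauer \cite{ab} generate the least local operator forcing a predicate,
in a setting with impredicative strict propositions; that operator
goes back to Hyland \cite{hyland}. The closure properties of null
types are known \cite{rss}, and the arguments we give for them follow
those of Quirin and Tabareau \cite{qt} and of Coquand, Ruch and
Sattler \cite{crs}, who also add constructors to inductive types to
make them modal. Our contribution is to combine these so that the
reflection is never needed.

\section{Models of Type Theory in Cubical Assemblies}
\label{sec:models}

We work in classical set theory with Grothendieck universes
\(\N \in V_0 \in V_1 \in \cdots\). Models are categories with families
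(cwfs) \cite{dybjer}, and all their operations must commute strictly
with reindexing.

\begin{definition}
  A \emph{model of univalent type theory} is a cwf with dependent
  products and sums, intensional identity types, a unit type, finite
  coproducts, natural numbers, propositional truncation, and a
  cumulative chain \(\univ_0 : \univ_1 : \cdots\) of univalent
  universes closed under these type formers.
\end{definition}

A \emph{proposition} is a type any two of whose elements are related
by the identity type. A truncation of \(X\) is a proposition with a
map from \(X\), along which every map from \(X\) to a proposition, of
any size, extends \cite[Section 3.7]{hottbook}.

\subsection{The Extensional Model}

An \emph{assembly} is a set with a relation \(m \Vdash x\) (``\(m\)
realizes \(x\)'') between numbers and elements, such that every
element has a realizer. An operation is \emph{tracked} if one program
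computes a realizer of its value from any realizers of its
arguments. Numbers, and finite objects coded by numbers, realize
themselves. We write \(e \cdot n\) for the output of program \(e\) on
input \(n\).

The cube category has the natural numbers as objects and the monotone
maps \(\Bool^d \to \Bool^c\) as morphisms \(\sigma : d \to c\). Its
presheaves in assemblies form a model \(\E\) of extensional type
theory. Explicitly:
\begin{itemize}
\item a context \(\Gamma\) consists of assemblies \(\Gamma(c)\) and a
  tracked, functorial restriction operation
  \((\gamma, \sigma) \mapsto \gamma\sigma\);
\item a type \(\Gamma \vdash X\) consists of assemblies
  \(X(c, \gamma)\) for \(\gamma \in \Gamma(c)\) and a tracked,
  functorial restriction operation
  \((\gamma, x, \sigma) \mapsto x\sigma \in X(d, \gamma\sigma)\);
\item a term of \(X\) is a tracked choice of an element of each
  \(X(c, \gamma)\) that commutes with restriction.
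\end{itemize}
We call \(X\) \emph{\(n\)-small} if every \(X(c, \gamma)\) lies in
\(V_n\). The interval \(\I\) is represented by the object \(1\). The
type \(\Cof\) of cofibrant propositions has as \(\Cof(c)\) the
computably decidable sieves on \(c\), realized by their decision
procedures. Restriction is given by
\(\varphi\sigma = \{\tau \mid \sigma\tau \in \varphi\}\).

We regard assemblies and families of assemblies as \emph{constant}
presheaves. The types \(\N\) and \(\Bool\) of \(\E\) are of this
form. Since \(c \times 1 = c + 1\) in the cube category, every path
\(\I \to A\) in a constant presheaf is constant. We need two function
types in explicit form. Over \((c, \gamma)\):
\begin{itemize}
\item an element of \(A \to X\), for \(A\) constant, amounts to a
  tracked family \((x_a)_{a \in A}\) in \(X(c, \gamma)\);
\item an element of \(\varphi \to X\), for \(\varphi \in \Cof(c)\), is
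  a tracked family of elements \(u_\sigma \in X(d, \gamma\sigma)\),
  for \(\sigma : d \to c\) in \(\varphi\), such that
  \(u_\sigma\tau = u_{\sigma\tau}\).
\end{itemize}
In particular, an element of \(\N \to \N\) at any stage is a
computable function, and we can pass effectively between its realizers
and its indices.

\subsection{Fibrations}

A \emph{fibration} is a type \(\Gamma \vdash X\) of \(\E\) together
with a \emph{composition} term. This takes a path
\(\gamma : \I \to \Gamma\), an endpoint \(\epsilon \in \{0, 1\}\), a
proposition \(\varphi : \Cof\), a partial path
\(u : \varphi \to \prod_{i : \I} X(\gamma i)\), and an element of
\(X(\gamma\epsilon)\) that agrees with \(u\) on \(\varphi\). It
returns an element of \(X(\gamma(1 - \epsilon))\) that agrees with
\(u\) on \(\varphi\). The case \(\varphi = \bot\) is called
\emph{transport}. Constant families are fibrations, with the
composition that returns the given element.

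Our starting point is the following result of Uemura \cite{uemura},
which builds on \cite{cchm,op,lops}.

\begin{theorem}
  \label{thm:base}
  There is a cwf \(\Efib\) whose contexts are those of \(\E\), whose
  types are the fibrations, and whose terms are the terms of the
  underlying types. It has the following structure.
  \begin{enumerate}
  \item Dependent products and sums, a unit type, finite coproducts
    and natural numbers, all computed as in \(\E\).
  \item Intensional identity types, which satisfy function
    extensionality and have maps to and from the corresponding path
    types.
  \item For each \(n\), an \((n+1)\)-small univalent universe
    \(\univ_n\), whose terms in context \(\Gamma\) are in natural
    bijection with the \(n\)-small fibrations over \(\Gamma\). The
    type formers above preserve \(n\)-smallness.
  \end{enumerate}
\end{theorem}

Uemura applies the universe construction of \cite{lops} to an
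impredicative universe of assemblies. As in \cite{su}, we apply the
same construction to the assemblies in each \(V_n\).

\section{Propositions in Cubical Assemblies}
\label{sec:propositions}

\subsection{Extension Operations}

\begin{definition}
  An \emph{extension operation} on a type \(\Gamma \vdash P\) of
  \(\E\) is a term that takes \(p : P\), \(\varphi : \Cof\) and
  \(u : \varphi \to P\) to an element \(\ext_P(p, \varphi, u) : P\)
  that agrees with \(u\) on \(\varphi\).
\end{definition}

\begin{lemma}
  \label{lem:ext}
  Naturally in \(\Gamma\), we have the following.
  \begin{enumerate}
  \item A proposition \(\Gamma \vdash P\) of \(\Efib\) has an
    extension operation.
  \item Let \(\Gamma \vdash P\) be a type of \(\E\) with an extension
    operation and with maps
    \(t : P(\gamma\epsilon) \to P(\gamma(1 - \epsilon))\) for
    \(\gamma : \I \to \Gamma\) and \(\epsilon \in \{0, 1\}\). Then
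    \(P\) is a fibration and a proposition.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), on \(\varphi\) we have a path from \(p\) to \(u\). Compose
  \(p\) with this partial path, over a constant path in \(\Gamma\).

  For (2), define the composition of \(p\) with a partial path \(u\)
  to be \(\ext_P(t(p), \varphi, u(1 - \epsilon))\). Any \(p\) and
  \(q\) in the same fibre are joined by the path
  \[
    \lambda i.\,\ext_P\bigl(p,\ (i = 0) \lor (i = 1),\
    [i = 0 \mapsto p,\ i = 1 \mapsto q]\bigr). \qedhere
  \]
\end{proof}

\subsection{Trees}

\begin{definition}
  Let \(\cS\) be the assembly of nonempty subsets of \(\N\), where
  \[
    m \Vdash S \iff m \in S.
  \]
  We view each \(S \in \cS\) as a subassembly of \(\N\). This gives a
  constant family over \(\cS\), and so a \(0\)-small fibration
  \(S : \cS \vdash S\).
\end{definition}

A program that is handed \(S\) thus knows a member of \(S\), although
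which member it knows is not a function of \(S\).

We will use the next construction twice, so let \(\cA\) be either
\(\emptyset\) or \(\cS\). An \emph{\(\cA\)-algebra} is a type \(P\) of
\(\E\) with an extension operation \(\ext_P\) and a term
\[
  \ask_P : \prod_{S : \cA}(S \to P) \to P.
\]

\begin{theorem}
  \label{thm:trees}
  For each type \(\Gamma \vdash X\) of \(\E\) we can construct
  \begin{enumerate}
  \item an \(\cA\)-algebra \(\Gamma \vdash \D_\cA X\), which is
    \(n\)-small if \(X\) is, and a map \(\inc : X \to \D_\cA X\);
  \item for each \(\cA\)-algebra \(\Gamma \vdash P\) and map
    \(k : X \to P\), a map \(h : \D_\cA X \to P\) with
    \(h \circ \inc = k\).
  \end{enumerate}
  All of these commute strictly with reindexing.
\end{theorem}
\begin{proof}
  \emph{The trees.} We define the trees over \((c, \gamma)\), and
  their realizers, by the following inductive clauses.
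  \begin{itemize}
  \item If \(x \in X(c, \gamma)\), then \(\inc(x)\) is a tree. It is
    realized by \(\langle 0, m \rangle\) when \(m \Vdash x\).
  \item If \(S \in \cA\) and \(t_n\) is a tree over \((c, \gamma)\)
    for each \(n \in S\), then \(\ask(S, (t_n)_{n \in S})\) is a
    tree. It is realized by \(\langle 1, m, e \rangle\) when
    \(m \in S\) and \(e \cdot n \Vdash t_n\) for all \(n \in S\).
  \item If \(t\) is a tree over \((c, \gamma)\), \(\varphi \in \Cof(c)\)
    does not contain \(\id_c\), and \(u_\sigma\) is a tree over
    \((d, \gamma\sigma)\) for each \(\sigma : d \to c\) in
    \(\varphi\), then \(\ext(t, \varphi, u)\) is a tree. It is
    realized by \(\langle 2, m, m', e \rangle\) when \(m \Vdash t\),
    \(m' \Vdash \varphi\) and \(e \cdot \sigma \Vdash u_\sigma\) for
    all \(\sigma \in \varphi\).
  \end{itemize}
  Trees are countably branching, so each has a countable ordinal as
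  its height. Hence the trees over \((c, \gamma)\) form a set, and
  this set lies in \(V_n\) if \(X\) is \(n\)-small.

  \emph{Restriction.} Define restriction along \(\sigma : d \to c\) by
  recursion:
  \begin{align*}
    \inc(x)\sigma &= \inc(x\sigma), \\
    \ask(S, (t_n)_n)\sigma &= \ask(S, (t_n\sigma)_n), \\
    \ext(t, \varphi, u)\sigma &=
    \begin{cases}
      u_\sigma & \text{if } \sigma \in \varphi, \\
      \ext(t\sigma, \varphi\sigma, (u_{\sigma\tau})_{\tau \in \varphi\sigma})
      & \text{otherwise.}
    \end{cases}
  \end{align*}
  The case distinction can be decided from a realizer of
  \(\varphi\). The recursion theorem therefore gives a program that
  follows these equations. By induction on \(t\), it computes a
  realizer of \(t\sigma\) from \(\sigma\) and any realizers of
  \(\gamma\) and \(t\).

  Call a tree \emph{coherent} if \(u_\sigma\tau = u_{\sigma\tau}\)
  holds at each of its \(\ext\) nodes. By induction on a coherent tree
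  \(t\), the tree \(t\sigma\) is coherent and no higher than \(t\),
  and we have \(t\,\id = t\) and \((t\sigma)\tau = t(\sigma\tau)\).
  The only step that needs comment is the last equation at an \(\ext\)
  node. If \(\sigma \in \varphi\), it is the coherence condition. If
  \(\sigma \notin \varphi\) and \(\sigma\tau \in \varphi\), both sides
  are \(u_{\sigma\tau}\). Otherwise it follows from the induction
  hypothesis.

  Let \(\D_\cA X(c, \gamma)\) be the assembly of coherent trees that
  have a realizer. We have shown that this is a type of \(\E\). Note
  that subtrees of its elements are again coherent and realized.

  \emph{The algebra structure.} The constructors \(\inc\) and \(\ask\)
  are tracked and commute with restriction. The extension operation
  sends \((t, \varphi, u)\) to \(u_{\id}\) if \(\id \in \varphi\), and
  to the tree \(\ext(t, \varphi, u)\) otherwise. It is tracked because
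  \(\varphi\) is decidable. It commutes with restriction by the last
  of the equations above and the condition
  \(u_\sigma\tau = u_{\sigma\tau}\).

  \emph{The map \(h\).} We want to set
  \begin{align*}
    h(\inc(x)) &= k(x), \\
    h(\ask(S, (t_n)_n)) &= \ask_P(S, (h(t_n))_n), \\
    h(\ext(t, \varphi, u)) &= \ext_P(h(t), \varphi, (h(u_\sigma))_\sigma).
  \end{align*}
  For this the two families on the right must be tracked, and the
  second must be compatible with restriction. Use the recursion
  theorem to fix a program \(r\) that follows these equations on
  realizers of \(\gamma\) and of a tree. It calls the tracker of
  \(k\), \(\ask_P\) or \(\ext_P\), and passes a family to it as an
  index for the recursive calls. We prove two claims by simultaneous
  induction on the height of \(t \in \D_\cA X(c, \gamma)\), for all
  \(c\) and \(\gamma\) at once.
  \begin{enumerate}
  \item[(a)] The equations define \(h(t)\), and \(r\) computes a
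    realizer of it from any realizers of \(\gamma\) and \(t\).
  \item[(b)] \(h(t)\sigma = h(t\sigma)\) for all \(\sigma\).
  \end{enumerate}
  Assume both for all lower trees. Then the two families are tracked
  by means of \(r\), and
  \(h(u_\sigma)\tau = h(u_\sigma\tau) = h(u_{\sigma\tau})\). This
  proves (a) for all trees of the present height. In (b), the element
  \(h(t\sigma)\) is now defined, since \(t\sigma\) is no higher than
  \(t\). If the root of \(t\) is an \(\ext\) node with
  \(\sigma \in \varphi\), both sides of (b) are \(h(u_\sigma)\),
  because \(\ext_P\) is an extension operation. In every other case
  (b) follows from the induction hypothesis, since \(k\), \(\ask_P\)
  and \(\ext_P\) commute with restriction.

  Finally, each definition over \((c, \gamma)\) refers only to the
  given data over the pairs \((d, \gamma\sigma)\), and no tree records
  \(\gamma\) itself. So everything commutes strictly with reindexing.
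\end{proof}

\begin{corollary}
  \label{cor:trees}
  If \(X\) is a fibration, then \(\D_\cA X\) is a proposition of
  \(\Efib\). If \(P\) is a proposition of \(\Efib\) with a term of
  \(\prod_{S : \cA}(S \to P) \to P\), then every map \(X \to P\)
  extends along \(\inc\). These constructions commute strictly with
  reindexing.
\end{corollary}
\begin{proof}
  In the context \(\gamma : \I \to \Gamma\), transport in \(X\)
  followed by \(\inc\) is a map from \(X(\gamma\epsilon)\) to the
  algebra \(\D_\cA X(\gamma(1 - \epsilon))\). By Theorem
  \ref{thm:trees} it extends to \(\D_\cA X(\gamma\epsilon)\), so Lemma
  \ref{lem:ext}(2) gives the first claim. For the second, \(P\) is an
  \(\cA\)-algebra by Lemma \ref{lem:ext}(1).
\end{proof}

From now on we write
\[
  \trunc{X} := \D_\emptyset X, \qquad \D X := \D_\cS X.
\]
By the corollary, \(\trunc{X}\) is a propositional truncation in
\(\Efib\). We will see that \(\D X\) is one in the null types.

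\section{Church's Thesis}
\label{sec:churchs-thesis}

In this section and the following ones, \(=\) inside a type denotes
the intensional identity type. Let \(T\) and \(U\) be Kleene's
primitive recursive predicate and output function, where we read the
Boolean \(T(e, x, z)\) as the type \(T(e, x, z) = 1\). For
\(f : \N \to \N\) and \(\alpha : \N \to \Bool\), put
\[
  C(f) := \sum_{e : \N}\prod_{x : \N}\sum_{z : \N}
  T(e, x, z) \times (U(z) = f(x)),
  \qquad
  M(\alpha) := \sum_{n : \N}\alpha(n) = 1.
\]
In a model of univalent type theory, \emph{Church's Thesis} says that
the truncation of \(C(f)\) is inhabited for all \(f\). \emph{Markov's
  Principle} says that, for all \(\alpha\), the truncation of
\(M(\alpha)\) follows from its double negation.

Paths in \(\N\) and \(\Bool\) are constant. So at every stage an
identity type of \(\N\) or \(\Bool\) is empty if its two arguments
differ, and contains \(\refl\) if they agree.

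\begin{lemma}
  \label{lem:realize}
  The model \(\Efib\) has terms of the following types.
  \begin{enumerate}
  \item \(\prod_{f : \N \to \N}\D(C(f))\).
  \item \(\prod_{\alpha : \N \to \Bool}\neg\neg M(\alpha) \to M(\alpha)\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), let \(S_f\) be the set of all indices of the computable
  function \(f\). A realizer of \(f\) yields a member of \(S_f\), so
  \(f \mapsto S_f\) is a map from \(\N \to \N\) to \(\cS\). For
  \(e \in S_f\) put
  \[
    k(e) := (e, \lambda x.(z_x, \refl, \refl)) \in C(f),
  \]
  where \(z_x\) is the least \(z\) with \(T(e, x, z)\). This is
  tracked and commutes with restriction. The required term is
  \(\lambda f.\,\ask(S_f, \inc \circ k)\).

  For (2), suppose that \(\alpha\) never takes the value \(1\). Then
  \(M(\alpha)\) is empty at every stage, so \(\neg M(\alpha)\) has an
  element at every stage, and so \(\neg\neg M(\alpha)\) has none.
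  Hence, given an element of \(\neg\neg M(\alpha)\), we may return
  \((n, \refl)\) for the least \(n\) with \(\alpha(n) = 1\). This
  commutes with restriction and is tracked by unbounded search.
\end{proof}

\subsection{Failure of Church's Thesis for the Ordinary Truncation}

The trees also show why \(\D\) cannot be replaced by \(\trunc{-}\) in
Lemma \ref{lem:realize}. This is the first result of \cite{su}, where
it is proved over a more general base than assemblies. We will not use
it later.

\begin{proposition}
  Church's Thesis is refuted in \(\Efib\).
\end{proposition}
\begin{proof}
  Every cube has a vertex, so it suffices to show that
  \(\prod_f \trunc{C(f)}\) has no element at stage \(0\). For the same
  reason, a sieve on \(0\) that omits the identity is empty. So a tree
  in \(\trunc{C(f)}\) at stage \(0\) is a finite chain of \(\ext\)
  nodes ending in one leaf, and taking that leaf is a tracked
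  function. An element of the product would therefore give an index
  \(e(f)\) of \(f\) that depends only on \(f\) and is computable from
  any index of \(f\). Comparing \(e(f)\) with \(e(\lambda x.0)\) would
  decide whether \(f\) is zero, and so solve the halting problem.
\end{proof}

\section{Null Types}
\label{sec:null-types}

\begin{definition}
  For a type \(X\) of \(\Efib\), let
  \[
    \isnull(X) := \prod_{S : \cS}
    \isequiv\bigl(\const : X \to (\trunc{S} \to X)\bigr),
  \]
  where \(\const(x) := \lambda q.x\). A \emph{null type} is a type
  \(X\) together with a term of \(\isnull(X)\).
\end{definition}

The type \(\isnull(X)\) is a proposition. It is \(n\)-small if \(X\)
is, and it is invariant under equivalences. Apart from Lemma
\ref{lem:nat}, the proofs in this section take place in the internal
language of \(\Efib\). Each constructs a term, so the resulting
witnesses of nullity commute with reindexing. Throughout, we fix
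\(S : \cS\) and write \(Q\) for the proposition \(\trunc{S}\).

\begin{lemma}
  \label{lem:retraction}
  If \(\const : X \to (Q \to X)\) has a left inverse \(r\), then it is
  an equivalence.
\end{lemma}
\begin{proof}
  Let \(g : Q \to X\). For each \(q : Q\) we have
  \(g = \const(g(q))\), since \(Q\) is a proposition, and hence
  \(r(g) = g(q)\). So \(\const(r(g)) = g\).
\end{proof}

\begin{lemma}
  \label{lem:nat}
  The type \(\N\) is null.
\end{lemma}
\begin{proof}
  Given \(S \in \cS\) and an element \(g\) of \(\trunc{S} \to \N\) at
  some stage, put \(r(g) := g(\inc(m))\) for any \(m \in S\). Any two
  elements \(\inc(m)\) and \(\inc(m')\) are joined by a path, and
  \(g\) sends it to a path in \(\N\), which is constant. So \(r(g)\)
  does not depend on \(m\), and it follows that \(r\) commutes with
  restriction. To track \(r\), take for \(m\) the given realizer of
  \(S\). Since \(r(\const(n))\) is \(n\), Lemma \ref{lem:retraction}
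  applies.
\end{proof}

\begin{proposition}
  \label{prop:closure}
  The product of a family of null types over any type is null. Null
  types include the unit and empty types, and are closed under
  dependent sums, identity types and binary coproducts.
\end{proposition}
\begin{proof}
  The unit type is clear. For \(\prod_x Y(x)\), exchange the arguments
  \(x\) and \(q\). For \(\sum_{x : X} Y(x)\), the map \(\const\)
  factors as
  \[
    \sum_{x : X} Y(x) \to \sum_{x : X}(Q \to Y(x)) \to
    \sum_{g : Q \to X}\prod_{q : Q} Y(g(q)) \simeq
    \Bigl(Q \to \sum_{x : X} Y(x)\Bigr).
  \]
  The first map is an equivalence because each \(Y(x)\) is null, and
  the second because \(X\) is. For an identity type of \(X\), path
  induction identifies \(\const\) with the composite of equivalences
  \[
    (x = y) \simeq (\const(x) = \const(y)) \simeq (Q \to x = y).
  \]
  The empty type is equivalent to the identity type \(0 = 1\) of
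  \(\N\), so it is null by Lemma \ref{lem:nat}. Finally, consider the
  map \(X + Y \to \N\) that is \(0\) on \(X\) and \(1\) on \(Y\). Its
  fibres are equivalent to \(X\), to \(Y\) or to the empty type, by
  cases on the number. So \(X + Y\) is equivalent to a sum of null
  types over \(\N\).
\end{proof}

\begin{proposition}
  \label{prop:universe}
  The type \(\univ_n^{\cS} := \sum_{X : \univ_n}\isnull(X)\) is null.
\end{proposition}
\begin{proof}
  For \(Y : Q \to \univ_n^{\cS}\) put \(r(Y) := \prod_{q : Q} Y(q)\).
  This is \(n\)-small, and it is null by Proposition
  \ref{prop:closure}. For \(X : \univ_n^{\cS}\), the type
  \(r(\const(X))\) is \(Q \to X\), which is equivalent to \(X\). By
  univalence, and since \(\isnull\) is a proposition, we get
  \(r(\const(X)) = X\). Now apply Lemma \ref{lem:retraction}.
\end{proof}

\begin{proposition}
  \label{prop:truncation}
  For every type \(X\) of \(\Efib\), the proposition \(\D X\) is null,
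  and every map from \(X\) to a null proposition extends along
  \(\inc : X \to \D X\).
\end{proposition}
\begin{proof}
  We have the map \(g \mapsto \ask(S, g \circ \inc)\) from
  \(\trunc{S} \to \D X\) to \(\D X\). It is a left inverse of
  \(\const\), because \(\D X\) is a proposition. So \(\D X\) is null.

  Let \(P\) be a null proposition. A map \(S \to P\) extends to
  \(\trunc{S} \to P\), and by nullity this gives an element of
  \(P\). So we have a term of \(\prod_{S : \cS}(S \to P) \to P\), and
  Corollary \ref{cor:trees} applies.
\end{proof}

\begin{theorem}
  \label{thm:model}
  Let \(\Enull\) be the cwf whose contexts are those of \(\Efib\),
  whose types are the null types, and whose terms are the terms of the
  underlying types. Then \(\Enull\) is a model of univalent type
  theory. Its truncation is \(\D\) and its universes are the
  \(\univ_n^{\cS}\). Its other type formers are those of \(\Efib\).
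\end{theorem}
\begin{proof}
  By Lemma \ref{lem:nat} and Proposition \ref{prop:closure}, products,
  sums, identity types, the unit type, finite coproducts and \(\N\)
  restrict to null types. Their rules are inherited from
  \(\Efib\). Proposition \ref{prop:truncation} provides the
  truncation.

  By Proposition \ref{prop:universe}, \(\univ_n^{\cS}\) is an
  \((n+1)\)-small type of \(\Enull\). A term of it is an \(n\)-small
  fibration with a witness of nullity, that is, an \(n\)-small type of
  \(\Enull\). All the type formers, including \(\D\), preserve
  \(n\)-smallness. So these universes are cumulative and closed under
  the type formers. The projection \(\univ_n^{\cS} \to \univ_n\)
  induces equivalences on identity types, because \(\isnull\) is a
  proposition. Hence \(\univ_n^{\cS}\) inherits univalence from
  \(\univ_n\).
\end{proof}

\section{Church's Thesis in Null Types}
\label{sec:ct-in-null-types}

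We can now prove the theorem of Swan and Uemura.

\begin{theorem}
  \label{thm:main}
  The extension of Martin-L\"of type theory, with its countable chain
  of universes, by all four of the following is consistent.
  \begin{enumerate}
  \item Propositional truncation.
  \item Univalence for every universe.
  \item Church's Thesis.
  \item Markov's Principle.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We interpret the theory in \(\Enull\). Theorem \ref{thm:model} gives
  (1) and (2). The types \(C(f)\) and \(M(\alpha)\) mention neither
  truncation nor universes, so they have the same underlying
  fibrations in \(\Enull\) as in \(\Efib\). Church's Thesis is
  therefore interpreted as \(\prod_f \D(C(f))\), which has a term by
  Lemma \ref{lem:realize}(1).

  The empty type is a null proposition, so \(\neg M(\alpha)\) implies
  \(\neg\D(M(\alpha))\). Together with Lemma \ref{lem:realize}(2) this
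  gives maps
  \[
    \neg\neg\D(M(\alpha)) \to \neg\neg M(\alpha) \to M(\alpha) \to
    \D(M(\alpha)),
  \]
  whose composite is Markov's Principle.

  The empty type of \(\Enull\) is the empty presheaf, so it has no
  closed term.
\end{proof}

The argument for Church's Thesis applies to other axioms without any
change to the model.

\begin{example}
  Brouwer's Continuity Principle asserts, for
  \(F : (\N \to \N) \to \N\) and \(f : \N \to \N\), the truncation of
  \[
    B(F, f) := \sum_{n : \N}\prod_{g : \N \to \N}
    \Bigl(\prod_{m < n} f(m) = g(m)\Bigr) \to F(f) = F(g).
  \]
  At any stage, \(F\) is an effective operation on the total
  computable functions. Let \(S_{F, f}\) be the set of all \(n\) such
  that \(F(f) = F(g)\) for every computable \(g\) that agrees with
  \(f\) below \(n\). The Kreisel--Lacombe--Shoenfield theorem
  \cite{kls} says that a member of \(S_{F, f}\) can be computed from
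  indices of \(F\) and \(f\). So \(S_{F, f}\) is a term of type
  \(\cS\), and
  \[
    \ask\bigl(S_{F, f},\ \lambda n.\,\inc(n, \lambda g.\lambda w.\refl)\bigr)
    : \D(B(F, f)).
  \]
  Hence the principle, also shown consistent with univalence in
  \cite{su}, can be added to the list in Theorem \ref{thm:main}.
\end{example}

\section{Conclusion and Further Work}
\label{sec:conclusion}

Given the basic cubical assemblies model, the consistency of Church's
thesis and Markov's principle with univalence rests on one type of
trees and the elementary closure properties of null types. The
reflection of \cite{su} remains useful for other purposes. In
particular, one would want it in order to interpret higher inductive
types other than propositional truncation, and our argument says
nothing about those. We also do not settle whether countable choice
holds in \(\Enull\).

Swan and Uemura ask for a model that satisfies axioms such as Church's
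thesis without having them built into its definition. The model
\(\Enull\) is a candidate, since it is defined from the assembly
\(\cS\) alone. Realizability \(\infty\)-toposes have recently been
constructed by higher exact completion; see \cite{maruyama} and its
discussion of the effective \(\infty\)-topos of Anel, Awodey and
Barton. It would be interesting to know how \(\Enull\) compares with
these.

\end{document}
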